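\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{test-lemma}[theorem]{Test-Lemma}
\newtheorem{reduction-lemma}[theorem]{Reduction-Lemma}
\newtheorem{step-lemma}[theorem]{Step-Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Lh}{\widehat L}
\newcommand{\Rh}{\widehat R}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\restr}{\upharpoonright}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
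\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\col}{col}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{{\sc ALMOST FREE SPLITTERS OF ARBITRARY CARDINALITY}
\footnotetext{AMS subject classification: primary 20K20, 20K35, 20K40;
secondary 03E17, 03E35, 03E75\\
Key words and phrases: splitters, almost free modules, weak diamond, forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A module $G$ over a subring of the rationals is a splitter if $\Ext(G,G)=0$.
G\"obel and Shelah proved that $\aleph_1$-free splitters of cardinality
$\aleph_1$ are free, provided $2^{\aleph_0}<2^{\aleph_1}$. We show for every
uncountable cardinal $\kappa$ that a $\kappa$-free splitter of cardinality
$\kappa$ is free, unless $\kappa=\mu^+$ and $2^\mu=2^\kappa$. The exception
cannot be removed at the successor of any regular cardinal $\mu$: we force a
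non-free $\mu^+$-free splitter of cardinality $\mu^+$. We also prove in ZFC
that every torsion-free splitter of cardinality less than the Specker--Eda
number is free over its nucleus. Under Martin's axiom this covers all
cardinalities below the continuum, which is best possible.
\end{abstract}

\section{Introduction}

All modules in this paper are modules over a subring $R$ of the field $\Q$.
We ask how close to being free a module without self-extensions can be if it is
not free. The following notion goes back to Schultz \cite{Sch}.

\begin{definition}
A module $G$ with $\Ext(G,G)=0$ is called a splitter.
\end{definition}

It does not matter whether $\Ext$ is taken over $R$ or over the integers.
Since $R$ is hereditary, we have a rule which will be used without comment:

\medskip\noindent
{\it If $\Ext(A,N)=0$, then $\Ext(A',N')=0$ for all submodules $A'$ of $A$ and
all epimorphic images $N'$ of $N$.}
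\medskip

For an uncountable cardinal $\kappa$, a module is {\em $\kappa$-free} if its
submodules of cardinality $<\kappa$ are free. The {\em nucleus} of a
torsion-free group $G\ne0$ is the largest subring of $\Q$ over which $G$ is a
module. Hausen \cite{Ha} showed that countable torsion-free splitters are free
over their nuclei, and G\"obel and Shelah extended her argument.

\begin{theorem}[\cite{GS1}]\label{hausen}
A torsion-free splitter of cardinality $<2^{\aleph_0}$ is $\aleph_1$-free over
its nucleus.
\end{theorem}

The Main Theorem of \cite{GS2} asserted in ZFC that $\aleph_1$-free splitters of
cardinality $\aleph_1$ are free. Eklof noticed a gap in the case
$\aleph_1<2^{\aleph_0}$, and the corrigendum \cite{GS3} restates the theorem
under CH. Together with the appendix of \cite{GS2} this gives the following
result.

\begin{theorem}[\cite{GS2,GS3}]\label{old}
If $2^{\aleph_0}<2^{\aleph_1}$, then $\aleph_1$-free splitters of cardinality
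$\aleph_1$ are free.
\end{theorem}

We extend it to all cardinals.

\begin{mtheorem}\label{main}
Let $\kappa$ be uncountable and let $G$ be a $\kappa$-free splitter of
cardinality $\kappa$. Then $G$ is free, unless $\kappa=\mu^+$ and
$2^\mu=2^\kappa$.
\end{mtheorem}

Thus no hypothesis is needed at limit cardinals, and under GCH the conclusion
holds for every $\kappa$. One would like to drop the exceptional case, as the
original statement in \cite{GS2} did for $\kappa=\aleph_1$. Our second result
shows that this is impossible at the successor of every regular cardinal.

\begin{theorem}\label{force}
Assume GCH, let $R\neq\Q$ and let $\mu$ be an infinite regular cardinal. There
is a forcing extension with the same cofinalities and the same sequences of
ordinals of length $<\mu$, in which $2^\mu=2^{\mu^+}=\mu^{++}$ and some
$\mu^+$-free splitter of cardinality $\mu^+$ is not free.
\end{theorem}

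In particular, for each $n\ge1$ the freeness of $\aleph_n$-free splitters of
cardinality $\aleph_n$ is independent of ZFC. We do not know whether a
counterexample can exist at the successor of a singular cardinal.

The equation $2^\mu=2^{\mu^+}$ does not by itself produce a counterexample.
Let $\se$ be the Specker--Eda number of Blass \cite{Bl}. By Brendle and Shelah
\cite{BS} it is the minimum of the bounding number $\mathfrak b$ and the
evasion number $\mathfrak e$, whose definitions are recalled in Section 4.

\begin{theorem}\label{small}
Every torsion-free splitter of cardinality $<\se$ is free over its nucleus.
\end{theorem}

Martin's axiom implies $\se=2^{\aleph_0}$, see \cite{Bl}. It therefore allows us
to replace `$\aleph_1$-free' by `free' in Theorem \ref{hausen}. The $p$-adic
integers show that the bound $2^{\aleph_0}$ is sharp.

Two special cases of these results were announced in \cite{GS3}, with a
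reference to a paper of Shelah in preparation: Martin's axiom makes
$\aleph_1$-free splitters of cardinality $\aleph_1$ free, and in some model one
of them is not free. We know of no published proofs and include our own, but
these two statements are due to Shelah. The announcement does not concern
cardinalities above $\aleph_1$.

Section 2 contains the algebraic tools. The main one attaches to any non-free
module an extension which stays non-split in every sufficiently free module.
In Section 3 we reduce the Main Theorem to one type of filtration and apply the
weak diamond. Theorem \ref{small} is proved in Section 4. The proof of Theorem
\ref{force} has two independent cases, $\mu=\aleph_0$ (Section 5) and
$\mu>\aleph_0$ (Sections 6 and 7).

\section{Lifting Homomorphisms}

Vector spaces are free, so from now on $R\ne\Q$. By a prime we mean a prime
number which is not a unit of $R$, and $J_p$ is the ring of $p$-adic integers.
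For a torsion-free module $N$ put $\Q N=\Q\otimes N$. Then $\Ext(B,N)=0$ if and
only if every homomorphism $B\to\Q N/N$ lifts to $\Q N$. This description is
convenient because homomorphisms into divisible modules can always be extended.

Let $B$ be torsion-free of regular uncountable cardinality $\kappa$. A {\em
filtration} of $B$ is a continuous ascending chain $(B_\alpha)_{\alpha<\kappa}$
of pure submodules of cardinality $<\kappa$ with union $B$. We need three
standard facts, see \cite[Chapter IV]{EM}.

\begin{itemize}
\item[(F1)] (Pontryagin) A torsion-free module is $\aleph_1$-free if its
submodules of finite rank are free.
\item[(F2)] (Shelah \cite{Sh75}) A $\kappa$-free module of singular cardinality
$\kappa$ is free.
\item[(F3)] If $B$ has a filtration with $B_{\alpha+1}/B_\alpha$ non-free for
stationarily many $\alpha$, then $B$ is not free. Every non-free $\kappa$-free
module of regular cardinality $\kappa$ has such a filtration.
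\end{itemize}

Let $\Rh=\prod_pJ_p$, and let $\nu:\Q\Rh\to\Q\Rh/\Rh=\Q/R$ be the canonical
map. The induction in the next proof follows an idea of Eklof and Fuchs
\cite{EF}. Part (a) will be used in Section 3 and part (b) in Section 4.

\begin{test-lemma}\label{test}
Let $T$ be a $\Q$-subspace of $\Q\Rh$ with $1\in T$ and $|T|<2^{\aleph_0}$, and
let $B$ be torsion-free and not free. There are a set $I$ with $|I|\le|B|$ and
a homomorphism $\varphi=(\varphi_i)_{i\in I}:B\to(\Q/R)^{(I)}$ with the
following properties.
\begin{itemize}
\item[\rm(a)] If $K=R^{(I)}$ is a pure submodule of a $|B|^+$-free module $N$,
then $\varphi:B\to\Q K/K\subseteq\Q N/N$ does not lift to $\Q N$.
\item[\rm(b)] There is no homomorphism $f=(f_i)_{i\in I}:B\to T^I$ such that all
values of $f$ have countable support and $\nu f_i=\varphi_i$ for all $i$.
\end{itemize}
\end{test-lemma}

\pf We use induction on $|B|$. If a map works for a submodule of $B$, then any
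extension of it works for $B$. By (F1) and (F2) we may therefore assume that
$B$ has finite rank, or that $B$ is $\lambda$-free of regular uncountable
cardinality $\lambda$.

Suppose that $B$ has finite rank, and take a free submodule $F$ of the same
rank. Then $B/F$ is an infinite submodule of a finite power of $\Q/R$. It
contains a Pr\"ufer group or has infinitely many non-zero primary components,
so it has $2^{\aleph_0}$ homomorphisms into $\Q/R$. There are fewer
homomorphisms $B\to T$. Hence (b) holds for some $\varphi$, with $I$ a
singleton. If $\varphi$ had a lifting as in (a), then its image would lie in
$\Q N'$ for a countable pure submodule $N'\supseteq K$ of $N$. As $N'$ is free,
$K$ is a summand of $N'$. Projecting to $\Q K=\Q\subseteq T$ we would
contradict (b).

In the second case take a filtration of $B$ such that the set $E$ of all
$\alpha$ with $B_{\alpha+1}/B_\alpha$ non-free is stationary. For
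$\alpha\in E$ the induction hypothesis gives
$\varphi^\alpha:B_{\alpha+1}/B_\alpha\to(\Q/R)^{(I_\alpha)}$. For
$\alpha\notin E$ let $I_\alpha=\emptyset$ and $\varphi^\alpha=0$. Take the sets
$I_\alpha$ disjoint, and put $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$ and
$I=I_{<\lambda}$. We define $\varphi$ recursively so that
$\varphi(B_\alpha)\subseteq(\Q/R)^{(I_{<\alpha})}$. At a successor step we
extend $\varphi\restr B_\alpha$ to a map
$B_{\alpha+1}\to(\Q/R)^{(I_{<\alpha})}$ and add the map induced by
$\varphi^\alpha$.

Let $f$ be as in (b). For all $\alpha$ in a closed unbounded set (a cub) the
elements of $f(B_\alpha)$ have their supports in $I_{<\alpha}$. For such an
$\alpha\in E$ the map $(f_i)_{i\in I_\alpha}$ vanishes on $B_\alpha$, and it
violates (b) for $\varphi^\alpha$.

Finally let $f:B\to\Q N$ be a lifting as in (a). Passing to a pure submodule we
may assume $|N|=\lambda$. Then $N$ is free and has a filtration by summands
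$N_\alpha$. For all $\alpha$ in a cub we have
$$f(B_\alpha)\subseteq\Q N_\alpha,\qquad N_\alpha\cap K=R^{(I_{<\alpha})},
\qquad N_\alpha+K\mbox{ is pure in }N.$$
For such an $\alpha\in E$ the module $R^{(I_\alpha)}$ embeds purely into the
free module $N/N_\alpha$, and $f$ induces a lifting of $\varphi^\alpha$ to
$\Q(N/N_\alpha)$. This violates (a) for $\varphi^\alpha$. \eop

\begin{corollary}\label{cor}
If $B$ is torsion-free and not free, and $N$ is $|B|^+$-free of rank at least
$|B|$, then $\Ext(B,N)\ne0$.
\end{corollary}

\pf Apply (a) with $T=\Q$. The module $N$ has a pure submodule of rank $|I|$,
and this submodule is free. \eop

Our second tool turns the vanishing of $\Ext$ into an interpolation problem.
Fix a prime $p$ and a free module $L$ with a given basis, and let $\Lh$ be the
$p$-adic completion of $L$. An element $g\in\Lh$ has coefficients in $J_p$ with
respect to the basis, and its support $\supp g$ is countable. A homomorphism
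$h:L\to\Lh$ has a unique extension $\hat h$ to $\Lh$. If $\A\subseteq\Lh$ is
linearly independent modulo $L$, we put
\begin{equation}\label{GA}
G(\A)=\Big\{g\in\Lh:\ p^ng\in L+\sum_{a\in\A}Ra\ \mbox{ for some }n\Big\}.
\end{equation}
The quotient $\Lh/L$ is an $R[1/p]$-module, and $G(\A)/L$ is its free
$R[1/p]$-submodule with basis $\A$.

\begin{observation}\label{inter}
Let $L\subseteq N\subseteq\Lh$ with $N/L$ divisible by $p$. Then
$\Ext(G(\A),N)=0$ if and only if for every function $z:\A\to\Lh$ there is a
homomorphism $h:L\to N$ with
$$\hat h(a)-z(a)\in N\qquad(a\in\A).$$
\end{observation}

\pf The module $\Lh$ is cotorsion. So $\Ext(G(\A),N)=0$ means that every
$\psi:G(\A)\to\Lh/N$ lifts to $\Lh$. The restriction $\psi\restr L$ always
lifts, and the lifting extends to $\Lh$. Thus we need only consider maps $\psi$
which vanish on $L$. Since $\Lh/N$ is an $R[1/p]$-module, they correspond to the
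functions $\A\to\Lh/N$. A lifting of such a map is the restriction of $\hat h$
for some $h:L\to N$. \eop

\section{The Reduction Lemma And The Main Theorem}

We begin with a diagonal argument which is used for $\aleph_1$ in
\cite[Proposition 4.4]{GS2}.

\begin{lemma}\label{diag}
Let $(G_\alpha)_{\alpha<\kappa}$ be a filtration of a torsion-free splitter
$G$. Then $\Ext(G_{\alpha+1}/G_\alpha,G/G_\alpha)=0$ for all $\alpha$ in a cub.
\end{lemma}

\pf Put $D=\Q G/G$ and $D_\alpha=(\Q G_\alpha+G)/G$. Then $D_\alpha$ is
divisible, hence a summand of $D$, and
$D/D_\alpha=\Q(G/G_\alpha)/(G/G_\alpha)$. If the $\alpha$-th $\Ext$ group is not
zero, choose $\psi_\alpha:G_{\alpha+1}\to D$ vanishing on $G_\alpha$ such that
the induced map $G_{\alpha+1}/G_\alpha\to D/D_\alpha$ does not lift to
$\Q(G/G_\alpha)$. Otherwise let $\psi_\alpha=0$.

Define $\varphi:G\to D$ recursively, starting with $0$ on $G_0$. If
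$\varphi(G_\alpha)\subseteq D_\alpha$, extend $\varphi\restr G_\alpha$ to a map
$G_{\alpha+1}\to D_\alpha$ and add $\psi_\alpha$. If not, extend it
arbitrarily. As $G$ is a splitter, $\varphi$ has a lifting $f:G\to\Q G$. For all
$\alpha$ in a cub we have $f(G_\alpha)\subseteq\Q G_\alpha$, and so
$\varphi(G_\alpha)\subseteq D_\alpha$. For these $\alpha$ the map
$G_{\alpha+1}/G_\alpha\to\Q(G/G_\alpha)$ induced by $f$ lifts the map induced
by $\psi_\alpha$. Hence the $\alpha$-th $\Ext$ group is zero. \eop

The next lemma replaces the division into three types in \cite{GS2}.

\begin{reduction-lemma}\label{red}
Let $G$ be a non-free $\kappa$-free splitter of cardinality $\kappa$. Then
$\kappa$ is a successor cardinal, and $G$ has a filtration in which every
quotient $G_{\alpha+1}/G_\alpha$ is non-free.
\end{reduction-lemma}

\pf By (F2), $\kappa$ is regular. By (F3) and Lemma \ref{diag} there are pure
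submodules $C\subseteq C'$ of $G$ such that $\mu=|C'|<\kappa$, the module
$B=C'/C$ is not free, and $\Ext(B,G/C)=0$.

Let $X\supseteq C$ be a pure submodule of cardinality $\le\mu$. Then $G/X$ has
rank $\kappa$ and $\Ext(B,G/X)=0$. By Corollary \ref{cor}, $G/X$ is not
$\mu^+$-free. Starting from $C$ we can therefore build a continuous chain
$(X_\alpha)_{\alpha<\mu^+}$ of pure submodules of cardinality $\le\mu$ with all
$X_{\alpha+1}/X_\alpha$ non-free. Its union has cardinality $\mu^+$ and is not
free by (F3). Hence $\kappa=\mu^+$. Now enumerate $G$ in type $\mu^+$ and
repeat the construction, putting the $\alpha$-th element of $G$ into
$X_{\alpha+1}$. \eop

A $\kappa$-free module $G$ is {\em strongly $\kappa$-free} if every subset of
cardinality $<\kappa$ lies in a submodule $X$ of cardinality $<\kappa$ with
$G/X$ $\kappa$-free. The submodule $C$ of the last proof lies in no such $X$.
So we have, without any assumption on cardinal arithmetic:

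\begin{corollary}
Strongly $\kappa$-free splitters of cardinality $\kappa$ are free.
\end{corollary}

If $\kappa=\mu^+$ and $2^\mu<2^\kappa$, then the weak diamond of Devlin and
Shelah holds at $\kappa$, see \cite{DS} and \cite[Appendix]{Sh98}. It says that
for every $F:{}^{<\kappa}\kappa\to2$ there is $\eta:\kappa\to2$ such that each
$g:\kappa\to\kappa$ satisfies $F(g\restr\alpha)=\eta(\alpha)$ for stationarily
many $\alpha$. We apply it in the usual way, as in \cite[Section 8]{GS2}.

\medskip\noindent
{\bf Proof of the Main Theorem \ref{main}:} Suppose that $G$ is not free. Then
$\kappa=\mu^+$, and we take the filtration of Lemma \ref{red}. By Corollary
\ref{cor} we have $\Ext(G_{\alpha+1}/G_\alpha,G)\ne0$ for every $\alpha$. Choose
$\psi_\alpha:G_{\alpha+1}\to\Q G/G$ which vanishes on $G_\alpha$ and has no
lifting vanishing on $G_\alpha$.

For $\sigma\in{}^\alpha2$ and $\alpha\le\kappa$ define
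$\varphi_\sigma:G_\alpha\to\Q G/G$, where $G_\kappa=G$, as follows. Start with
$0$ and take unions at limits. Let $\varphi_{\sigma0}$ be any extension of
$\varphi_\sigma$, and let $\varphi_{\sigma1}=\varphi_{\sigma0}+\psi_\alpha$. No
map $f:G_\alpha\to\Q G$ extends both to a lifting of $\varphi_{\sigma0}$ and to
a lifting of $\varphi_{\sigma1}$. Choose $\varepsilon=F(\sigma,f)\in2$ such that
$f$ does not extend to a lifting of $\varphi_{\sigma\varepsilon}$.

Assume $2^\mu<2^\kappa$. After coding, the weak diamond gives
$\eta\in{}^\kappa2$ such that for all $\sigma\in{}^\kappa2$ and $f:G\to\Q G$
there is $\alpha$ with $F(\sigma\restr\alpha,f\restr G_\alpha)=\eta(\alpha)$.
Taking $\sigma=\eta$ we see that $\varphi_\eta$ has no lifting. This is
impossible for a splitter, so $2^\mu=2^\kappa$. \eop

\begin{remark}
{\rm A restriction on $|G|$ is necessary, by a theorem of Eklof and Trlifaj
\cite{ET}. Let $A$ be a non-free $\kappa$-free module of cardinality $\kappa$.
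Their theorem gives a module $G$ of cardinality $2^\kappa$ with $\Ext(A,G)=0$
which is the union of a continuous chain, starting from $0$, with all successive
quotients isomorphic to $A$. This $G$ is $\kappa$-free, it is a splitter by
Eklof's lemma, and it is not free by Corollary \ref{cor}. So under GCH the Main
Theorem fails for $\kappa$-free modules of cardinality $\kappa^+$ whenever such
an $A$ exists.}
\end{remark}

\section{Splitters Of Cardinality $<\se$ Are Free}

The number $\mathfrak b$ is the least size of a subset of ${}^\omega\omega$
which is not eventually dominated by one function. A {\em predictor} consists
of an infinite set $D\subseteq\omega$ and maps $\pi_n:{}^n\omega\to\omega$ for
$n\in D$. It predicts $x\in{}^\omega\omega$ if $x(n)=\pi_n(x\restr n)$ for
almost all $n\in D$. The number $\mathfrak e$ is the least size of a subset of
${}^\omega\omega$ whose members are not all predicted by one predictor. We use
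$\se$ only through the equation $\se=\min\{\mathfrak b,\mathfrak e\}$.

We first treat modules which are large modulo every prime. Then we show that
small splitters are of this kind.

\begin{proposition}\label{large}
Let $G$ be torsion-free with $|G|<2^{\aleph_0}$, and let $\lambda$ be an
infinite cardinal with $\dim G/pG\ge\lambda$ for every prime $p$. Then
$\Ext(B,G)\ne0$ for every non-free torsion-free $B$ with $|B|\le\lambda$.
\end{proposition}

\pf For each $p$ lift a basis of $G/pG$ to $G$, and let $b_{pi}$ $(i<\lambda)$
be distinct members of the lifted basis. The lifted basis spans a free module
with the same $p$-adic completion as $G$. Taking the coefficient of $b_{pi}$
gives a homomorphism $\chi_{pi}:G\to J_p$. The map
$\chi_i=(\chi_{pi})_p:G\to\Rh$ extends to $\Q G\to\Q\Rh$, and each $g\in\Q G$
has $\chi_i(g)=0$ for all but countably many $i$. Let $T$ be the subspace
spanned by $1$ and all $\chi_i(G)$. Then $|T|\le|G|<2^{\aleph_0}$.

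Define $\iota_i:\Q/R\to\Q G/G$ by $\iota_i(p^{-n}+R)=p^{-n}b_{pi}+G$. The map
$\nu\chi_j$ induces a map $\Q G/G\to\Q/R$. Its composite with $\iota_i$ is the
identity for $i=j$ and zero for $i\ne j$. Take $I\subseteq\lambda$ and $\varphi$
from the Test-Lemma. If $\sum_{i\in I}\iota_i\varphi_i:B\to\Q G/G$ had a lifting
$f$, then $(\chi_if)_{i\in I}$ would contradict \ref{test}(b). \eop

\begin{proposition}\label{dense}
Let $L$ be free of infinite rank $\rho$ with $\cf\rho=\omega$. Suppose that
$L\subseteq N\subseteq\Lh$, that $N/L$ is divisible by $p$ and that $|N|<\se$.
If $\A=\{a_\alpha:\alpha<\rho^+\}\subseteq N$ is linearly independent modulo
$L$, then $\Ext(G(\A),N)\ne0$.
\end{proposition}

\pf By Observation \ref{inter} we must find $z_\alpha\in\Lh$ such that no
$h:L\to N$ satisfies
\begin{equation}\label{ga}
g_\alpha:=\hat h(a_\alpha)-z_\alpha\in N\qquad(\alpha<\rho^+).
\end{equation}
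We shall use only that $\hat h$ preserves congruences modulo powers of $p$.

\medskip\noindent
{\it Case 1: $\rho=\aleph_0$.} Expand the elements of $\Lh$ in powers of $p$,
with digits from a countable set of representatives of $L/pL$. As
$|N|<\mathfrak e$, one predictor predicts the digit sequences of all elements of
$N$. So there are $n_0<n_1<\cdots$ and numbers $k(g)$ for $g\in N$ such that
\begin{equation}\label{pred}
j\ge k(g),k(g')\ \mbox{ and }\ g\equiv g'\bmod p^{n_j}\quad\mbox{imply}\quad
g\equiv g'\bmod p^{n_j+1}.
\end{equation}
Choose maps $e_j$ from $\Lh$ into the basis of $L$ such that $e_j(a)=e_j(a')$
exactly if $a\equiv a'\bmod p^{n_{j+1}+1}$, and put
$$z_\alpha=\sum_{j<\omega}p^{n_j}e_j(a_\alpha).$$
Suppose that (\ref{ga}) holds. Among the $\aleph_1$ indices we find
$\alpha\ne\beta$ and $k$ with $k(g_\alpha)=k(g_\beta)=k$ and
$a_\alpha\equiv a_\beta\bmod p^{n_k+1}$. Let $j\ge k$ be maximal with
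$a_\alpha\equiv a_\beta\bmod p^{n_j+1}$. Then $j$ is the first index with
$e_j(a_\alpha)\ne e_j(a_\beta)$. Hence $z_\alpha-z_\beta$ is divisible by
$p^{n_j}$ but not by $p^{n_j+1}$. Since $p^{n_j+1}$ divides
$\hat h(a_\alpha-a_\beta)$, the same is true of $g_\alpha-g_\beta$. This
contradicts (\ref{pred}).

\medskip\noindent
{\it Case 2: $\rho>\aleph_0$.} By Shelah's theorem on scales
\cite[Chapter II]{Sh94} there are infinite regular cardinals
$\rho_0<\rho_1<\cdots$ with supremum $\rho$, and a sequence
$(t_\alpha)_{\alpha<\rho^+}$ which is increasing and cofinal in
$\prod_m\rho_m$ under eventual domination. Let $(e_i)_{i<\rho}$ be the basis of
$L$ and put $L_m=\bigoplus_{i<\rho_m}Re_i$. For $g\in N$ and $n<\omega$ there is
a least $m$ with $g\in L_m+p^{n+1}\Lh$. As $|N|<\mathfrak b$, there is a
strictly increasing $s\in{}^\omega\omega$ such that each $g\in N$ satisfies
\begin{equation}\label{speed}
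g\in L_{s(n)}+p^{n+1}\Lh
\end{equation}
for almost all $n$. Put
$$z_\alpha=\sum_{n<\omega}p^ne_{t_\alpha(s(n)+1)}.$$
Suppose that (\ref{ga}) holds. There are $k$ and an unbounded set
$X\subseteq\rho^+$ such that $a_\alpha$ and $g_\alpha$ satisfy (\ref{speed})
for all $\alpha\in X$ and $n\ge k$. For $n\ge k$ the elements $z_\alpha$
$(\alpha\in X)$ therefore fall into at most $\rho_{s(n)}$ classes modulo
$p^{n+1}$. The class of $z_\alpha$ determines $t_\alpha(s(n)+1)$. So
$\{t_\alpha(s(n)+1):\alpha\in X\}$ is bounded in $\rho_{s(n)+1}$ for every
$n\ge k$. But $(t_\alpha)_{\alpha\in X}$ is cofinal, a contradiction. \eop

\noindent
{\bf Proof of Theorem \ref{small}:} Let $R\ne\Q$ be the nucleus of the splitter
$G$. By Theorem \ref{hausen}, $G$ is $\aleph_1$-free, and we may assume that it
is uncountable. By Proposition \ref{large}, applied to $B=G$, it is enough to
show $\dim G/pG=|G|$ for every prime $p$.

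Let $L$ be spanned by a lifted basis of $G/pG$. Since $G$ is $\aleph_1$-free,
$L$ has infinite rank and $\bigcap_np^nG=0$. Thus $L\subseteq G\subseteq\Lh$,
and $G/L$ is divisible by $p$. Suppose $|L|<|G|$. Let $\rho$ be the least
infinite cardinal such that some $\rho$ basis elements span a module $L'$ with
$|G\cap\widehat{L'}|>\rho$. Supports are countable, so the minimality of $\rho$
forces $\cf\rho=\omega$. Choose $\A\subseteq G\cap\widehat{L'}$ of cardinality
$\rho^+$ and independent modulo $L'$, and form $G(\A)$ in $\widehat{L'}$. It is
a submodule of $G$. Let $N$ be the image of $G$ under the projection
$\Lh\to\widehat{L'}$. Then $\Ext(G(\A),N)=0$ because $G$ is a splitter. This
contradicts Proposition \ref{dense}. \eop

\section{A Non-Free Splitter Of Cardinality $\aleph_1$}

In this section we prove Theorem \ref{force} for $\mu=\aleph_0$. The proof is
modelled on Shelah's method of making non-meager sets of reals isomorphic
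\cite{Sh80}, as presented by Burke and Miller \cite{BM}.

An {\em oracle} is a sequence $\overline M=(M_\delta)$ of countable transitive
models of enough set theory, indexed by the countable limit ordinals, such that
$\delta\in M_\delta$ and each $X\subseteq\omega_1$ has
$X\cap\delta\in M_\delta$ for stationarily many $\delta$. The $\overline
M$-chain condition ($\overline M$-cc) is a strengthening of the countable chain
condition. We use it for partial orders of size $\le\aleph_1$ and need the
following facts, see \cite[Chapter IV]{Sh98} or \cite[Section 4]{BM}.

\begin{itemize}
\item[(O1)] A partial order $P$ on the set $\omega_1$ is $\overline M$-cc if,
for all $\delta$ in a cub, every predense subset of $P\cap\delta$ which belongs
to $M_\delta$ is predense in $P$.
\item[(O2)] Assume $\diamondsuit$. For every non-meager set of reals there is an
oracle $\overline M$ such that the set stays non-meager after any $\overline
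M$-cc forcing.
\item[(O3)] If $P$ is $\overline M$-cc, then there is a $P$-name $\overline M^*$
for an oracle such that $P*\dot P'$ is $\overline M$-cc whenever $\dot P'$ is
forced to be $\overline M^*$-cc. A finite support iteration of limit length
$<\omega_2$ is $\overline M$-cc if all its proper initial segments are.
\end{itemize}

After adding a Cohen subset of $\omega_1$ we may assume GCH and $\diamondsuit$.
Fix a prime $p$ and let $L=\bigoplus_{n<\omega}Re_n$. The space $\Lh$ is
homeomorphic to the irrationals. The elements which are linearly dependent over
$J_p$ on a given countable set form a $\sigma$-compact, hence meager, set. By CH
we can thus choose a non-meager set $\A=\{a_\alpha:\alpha<\omega_1\}$ such that
$$Z=\{e_n:n<\omega\}\cup\A$$
is linearly independent over $J_p$. Let $G=G(\A)$.

The coefficient matrix of a finite set $Y\subseteq Z$ has a non-zero maximal
minor. So for $y\in Y$ there is a $J_p$-linear combination $\chi:\Lh\to J_p$ of
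coordinate maps with
\begin{equation}\label{chi}
\chi(y)\ne0\quad\mbox{and}\quad\chi(y')=0\ \mbox{ for }y'\in Y\setminus\{y\}.
\end{equation}
The elements of $G\cap\sum_{y\in Y}\Q y$ have their coefficients in $R[1/p]$,
and (\ref{chi}) bounds the denominators. Hence this module is finitely
generated, and $G$ is $\aleph_1$-free by (F1). It is not free, because it is
uncountable while $G/pG$ is countable. All this remains true in extensions which
preserve $\aleph_1$.

We note another consequence of (\ref{chi}).

\begin{itemize}
\item[$(*)$] Let $f$ be an endomorphism of $\Lh$ and $k<\omega$. The
endomorphisms $f+\chi(\cdot)w$ with $w\in p^k\Lh$ are congruent to $f$ modulo
$p^k$ and agree with $f$ on $Y\setminus\{y\}$. Their values at $y$ fill a
neighbourhood of $f(y)$.
\end{itemize}

\begin{step-lemma}\label{ostep}
Suppose that $\A$ is non-meager, that $\overline M$ is an oracle and that
$z:\A\to\Lh$. Then some $\overline M$-cc forcing of size $\aleph_1$ adds an
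endomorphism $h$ of $L$ with $\hat h(a)-z(a)\in G$ for all $a\in\A$.
\end{step-lemma}

\pf Call a finite partial map from $Z$ to $\Lh$ {\em admissible} if it extends
to an endomorphism of $\Lh$. We shall choose elements
$b_\alpha\in z(a_\alpha)+\A$ recursively. For $\alpha\le\omega_1$ let $P_\alpha$
consist of the admissible maps $q$ whose domain contains no $a_\beta$ with
$\beta\ge\alpha$, and which satisfy $q(e_n)\in L$ and
$q(a_\beta)\in b_\beta+L$ wherever they are defined. It is ordered by extension.
For $\alpha<\omega_1$ the set $P_\alpha$ is countable, and we identify it with a
countable ordinal, coherently in $\alpha$. Then $P_\delta=\delta$ for all
$\delta$ in a cub.

Let ${\cal D}_\alpha$ be the countable family of all sets $D$ such that, for
some limit $\delta\le\alpha$ with $P_\delta=\delta$, the set $D$ belongs to
$M_\delta$ and is a predense subset of $P_\delta$. We arrange that all members
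of ${\cal D}_\alpha$ are predense in $P_\alpha$. This is automatic at limit
steps. Assume it for $\alpha$.

For $q\in P_\alpha$ let $O(q)$ be the set of all $v$ such that
$q\cup\{(a_\alpha,v)\}$ is admissible. It is non-empty, and open by $(*)$. For
$D\in{\cal D}_\alpha$ let $O(q,D)$ be the union of the sets $O(q')$, where
$q'\in P_\alpha$ extends $q$ and a member of $D$. We claim that $O(q,D)$ is
dense in $O(q)$. Let $v\in O(q)$ be witnessed by the endomorphism $f$, and let
$k<\omega$. Choose $m$ with $a_\alpha\in\sum_{n<m}Re_n+p^k\Lh$. Since $L$ is
dense in $\Lh$, repeated use of $(*)$ extends $q$ in $P_\alpha$ to a map which
is defined at $e_0,\dots,e_{m-1}$ and is congruent there to $f$ modulo $p^k$.
Extend it further to some $q'\in P_\alpha$ which extends a member of $D$. Every
element of $O(q')$ is congruent to $v$ modulo $p^k$, and the claim follows.

The countably many sets $O(q)\setminus O(q,D)$ are thus nowhere dense. As $\A$
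is non-meager, we can choose $b_\alpha\in z(a_\alpha)+\A$ such that
$b_\alpha+L$ misses all of them. Then every $D\in{\cal D}_\alpha$ is predense in
$P_{\alpha+1}$.

By (O1), $P_{\omega_1}$ is $\overline M$-cc. By $(*)$ and the density of $L$,
any element of $Z$ can be added to the domain of a condition. The values of the
generic map on the $e_n$ define $h$. Admissibility shows that $\hat h(a_\alpha)$
is congruent to the generic value at $a_\alpha$ modulo every $p^k$. Hence
$\hat h(a_\alpha)\in b_\alpha+L\subseteq z(a_\alpha)+G$. \eop

\noindent
{\bf Proof of Theorem \ref{force} for $\mu=\aleph_0$:} Choose $\overline M$ for
$\A$ by (O2). We build a finite support iteration of length $\omega_2$ whose
proper initial segments are $\overline M$-cc and of size $\le\aleph_1$. At each
stage $\A$ is still non-meager, so we can apply the Step-Lemma to the oracle
$\overline M^*$ from (O3) and to one function $z$. By GCH and the countable
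chain condition, the usual bookkeeping treats every function $z:\A\to\Lh$ of the
final model. There $G$ is a splitter by Observation \ref{inter}. Counting names
gives $2^{\aleph_1}=\aleph_2$, and $2^{\aleph_0}=2^{\aleph_1}$ follows from the
Main Theorem. \eop

\section{Forcing A Splitter Of Cardinality $\mu^+$}

Now let $\mu$ be regular and uncountable, assume GCH, and put $\kappa=\mu^+$ and
$\lambda=\mu^{++}$. As in Shelah's work on the Whitehead problem \cite{Sh74} we
force with partial splittings. However, the module is not given in advance. The
conditions approximate a set $\A$ together with all the maps $h$ required by
Observation \ref{inter}. It will be easy to see that $G(\A)$ is a $\kappa$-free
splitter. The work lies in showing that it is not free, which is done in
Section 7.

We may assume that there is a stationary set $S\subseteq\mu$ of ordinals of
cofinality $\omega$ which does not reflect, that is, every limit ordinal
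$\alpha<\mu$ has a closed unbounded subset disjoint from $S$. The standard
forcing which adds such a set by initial segments preserves GCH and
cofinalities and adds no sequences of length $<\mu$. A {\em ladder of level}
$\delta\in S$ is a cofinal subset of $\delta$ of order type $\omega$.

\begin{observation}\label{tails}
Let $\alpha<\mu$, and consider a family of ladders of levels $\le\alpha$ in
which ladders of the same level are disjoint. Then the ladders have pairwise
disjoint cofinite subsets.
\end{observation}

\pf We use induction on $\alpha$, and only limit ordinals matter. Let
$(\beta_i)$ enumerate a closed unbounded subset of $\alpha$ which contains $0$
and misses $S$. Cut off the ladders with level in $(\beta_i,\beta_{i+1})$ below
$\beta_i$ and apply the induction hypothesis to them. This makes the ladders of
level $<\alpha$ disjoint. Now every ordinal lies in at most two ladders, so the
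graph which joins intersecting ladders has countable components. Each component
is a countable family of sets with finite pairwise intersections, and for such a
family the assertion is clear. \eop

Fix a prime $p$. For $\gamma\le\kappa$ let $L_\gamma$ be the free module with
basis
$$\Omega_\gamma=\{c_\alpha,\ e_\alpha:\alpha<\mu\}\cup
\{x_{\beta\alpha}:\beta<\gamma,\ \alpha<\mu\},$$
and put $L=L_\kappa$ and $\Omega=\Omega_\kappa$. We call $\beta$ the {\em
column} of $x_{\beta\alpha}$. A {\em ladder element} of column $\gamma<\kappa$
and level $\delta\in S$ is an element
\begin{equation}\label{lad}
a=\sum_{n\ge m}p^nx_{\gamma,\eta(n)}+w
\end{equation}
of $\Lh$, where $\eta(m)<\eta(m+1)<\cdots$ is a ladder of level $\delta$, and
$w\in\Lh_\gamma$ has no $e_\alpha$ in its support. There are $\mu$ ladder
elements in each column. Let $\Lambda$ be the set of all ladder elements.

Conditions will be partial functions $q$ on two disjoint kinds of coordinates,
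the {\em cells} $(\gamma,\delta)\in\kappa\times\mu$ and the {\em entries}
$(\xi,b)\in\lambda\times\Omega$. The cell $(\gamma,\delta)$ has column $\gamma$
and level $\delta$. We write
$$A_{\gamma\delta}=q(\gamma,\delta),\qquad h_\xi(b)=q(\xi,b),\qquad
\ell(\xi,\gamma)=\{\alpha:x_{\gamma\alpha}\in\dom h_\xi\},$$
with a superscript $q$ where necessary. The values of $h_\xi$ will lie in $L$,
so $\hat h_\xi(a)$ makes sense whenever $\supp a\subseteq\dom h_\xi$. For
$W\subseteq\lambda$ and $\theta\le\kappa$ put
$$U(W,\theta)=(\theta\times\mu)\cup(W\times\Omega_\theta).$$

By recursion we define partial orders $P_\xi$ $(\xi\le\lambda)$ and, once
$P_\xi$ is known and $\xi<\lambda$, the following data. First there is a name
$z_\xi$ for a function $\Lambda\to\Lh$. It is given by maximal antichains
$I_{\xi a}\subseteq P_\xi$ $(a\in\Lambda)$ and values $z_\xi(a,s)\in\Lh$
$(s\in I_{\xi a})$. If $q$ contains some $s\in I_{\xi a}$, we say that $q$ {\em
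computes} $z_\xi(a)$, with value $z_\xi(a,s)$. Secondly there are a strictly
increasing map $\pi_\xi:\kappa\to\kappa$ with $\pi_\xi(\gamma)>\gamma$ and an
ascending chain of sets $W_{\xi\gamma}\subseteq\xi$ $(\gamma<\kappa)$ of size
$\le\mu$. For $W=W_{\xi\gamma}$ and $\theta=\pi_\xi(\gamma)$ we require:
\begin{itemize}
\item[(D1)] If $a$ has column $\gamma$ and $s\in I_{\xi a}$, then
$\dom s\subseteq U(W,\theta)$ and $z_\xi(a,s)\in\Lh_\theta$.
\item[(D2)] If $\zeta\in W$ and $\beta<\theta$, then $\pi_\zeta(\beta)<\theta$
and $W_{\zeta\beta}\subseteq W$.
\end{itemize}

\begin{definition}
$P_\xi$ is the set of all functions $q$ of size $<\mu$ with
$\dom q\subseteq U(\xi,\kappa)$ which have the following properties. It is
ordered by extension.
\begin{itemize}
\item[\rm(P1)] Each $A_{\gamma\delta}$ is a set of fewer than $\mu$ ladder
elements of column $\gamma$ and level $\delta$ with pairwise disjoint ladders.
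In particular it is empty if $\delta\notin S$.
\item[\rm(P2)] Where defined, $h_\zeta(b)\in L_0$ for $b\in\Omega_0$, and
$h_\zeta(x_{\gamma\alpha})\in L_{\pi_\zeta(\gamma)+1}$.
\item[\rm(P3)] Each $\ell(\zeta,\gamma)$ is $0$ or a successor ordinal.
\item[\rm(P4)] If $\delta\in\ell(\zeta,\gamma)$, then $A_{\gamma\delta}$ is
defined. Moreover, for every $a\in A_{\gamma\delta}$ we have
$\supp a\subseteq\dom h_\zeta$, the function $q$ computes $z_\zeta(a)$, and
$\hat h_\zeta(a)-z_\zeta(a)$ lies in $L$ or in $a'+L$ for some
$a'\in A_{\pi_\zeta(\gamma),\delta}$.
\end{itemize}
\end{definition}

If two conditions agree on their common domain, then their union is a
condition. In particular computed values are unique. Every coordinate has at
most $\mu$ possible values and $\mu^{<\mu}=\mu$. So $P_\xi$ has the
$\kappa$-chain condition by the $\Delta$-system lemma. Hence for any name
$z_\xi$ we can find $\pi_\xi$ and $W_{\xi\gamma}$ with (D1) and (D2), by
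recursion on $\gamma$ and closing off in $\omega$ steps.

Let $P_{\xi\gamma}$ be the set of conditions in $P_{\xi+1}$ with domain in
$U(\xi,\kappa)\cup(\{\xi\}\times\Omega_\gamma)$. We obtain a well-ordered chain
\begin{equation}\label{chain}
P_0\subseteq P_{00}\subseteq P_{01}\subseteq\cdots\subseteq P_1\subseteq
P_{10}\subseteq\cdots\subseteq P_\lambda=P.
\end{equation}
The restriction of a condition to the coordinates of a member of this chain is
again a condition. Thus each member is a complete suborder of the later ones.
A name of the above form over $P$ involves only $\kappa$ conditions, so it is a
name over some $P_\xi$ with $\xi<\lambda$. Since $\lambda^\kappa=\lambda$, the
usual bookkeeping lets us choose the $z_\xi$ so that they include all these
names.

We need a finer kind of restriction. Call $Y\subseteq\Omega$ {\em closed in} $q$
if each set $\{\alpha:x_{\beta\alpha}\in Y\}$ is $0$ or a successor ordinal, and
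if for $x_{\beta\delta}\in Y$ the set $A_{\beta\delta}$ is defined and the
supports of its elements lie in $Y$. For example,
$\Omega_\gamma\cap\dom h_\xi$ is closed in any condition.

\begin{observation}\label{restr}
If $q\in P$ and $Y\subseteq\Omega_\gamma\cap\dom h_\xi$ is closed in $q$, then
the restriction of $q$ to
$U(W_{\xi\gamma},\pi_\xi(\gamma))\cup(\{\xi\}\times Y)$ is a condition. Here
{\rm(P3)} is needed only for those pairs $(\zeta,\beta)$ for which an entry
$(\zeta,x_{\beta\alpha})$ is retained.
\end{observation}

\pf Put $W=W_{\xi\gamma}$ and $\theta=\pi_\xi(\gamma)$. For such a pair we have
$\pi_\zeta(\beta)<\theta$ and $W_{\zeta\beta}\subseteq W$. This holds by (D2) if
$\zeta\in W$, and by monotonicity if $\zeta=\xi$. By (D1), the cells and the
members of antichains required in (P4) are retained. So are the required values
of $h_\zeta$, since $Y$ is closed. \eop

The {\em height} $\hgt q$ is the supremum of the levels of the cells in
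$\dom q$. A condition is {\em flat} if each non-zero $\ell(\zeta,\gamma)$ equals
$\hgt q+1$.

Let $q$ be the union of a chain of fewer than $\mu$ conditions. Suppose that all
of them have height less than $\delta=\hgt q$, and that each non-zero
$\ell^q(\zeta,\gamma)$ equals $\delta$. No cell of level $\delta$ is defined in
$q$. So we get a flat condition by putting
\begin{equation}\label{cap}
A_{\gamma\delta}=\emptyset\quad\mbox{and}\quad h_\zeta(x_{\gamma\delta})=0
\qquad\mbox{whenever }\ell^q(\zeta,\gamma)=\delta.
\end{equation}
It follows that every chain of fewer than $\mu$ flat conditions has a flat
common extension. If the heights are eventually constant we take the union, and
otherwise we use (\ref{cap}).

\begin{lemma}\label{flat}
In each member of the chain (\ref{chain}) the flat conditions are dense, and any
of its coordinates can be added to the domain of a condition. Consequently the
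intersection of fewer than $\mu$ dense open sets is dense.
\end{lemma}

\pf The last assertion follows from the first by the preceding remark. We use
induction along the chain. The case of $P_0$ is trivial, and so is the step from
$P_\xi$ to $P_{\xi0}$.

Consider a limit position in the chain. Each coordinate belongs to an earlier
member, and can be added there. Let $q$ be a condition which lies in no earlier
member. Then there is a cofinal sequence of earlier members $P^i$ of length
$<\mu$. Choose recursively a chain of flat conditions $q_i\in P^i$ such that
$q_i$ extends the restriction of $q$ to the coordinates of $P^i$. A flat common
extension of the $q_i$ extends $q$.

It remains to pass from $P_{\xi\gamma}$ to $P_{\xi,\gamma+1}$. Let
$q\in P_{\xi,\gamma+1}$, put $\ell=\ell(\xi,\gamma)$ and
$\theta=\pi_\xi(\gamma)$, and let $\ell\le\alpha<\mu$. We show that
$\ell(\xi,\gamma)$ can be raised to $\alpha+1$. First extend the
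$P_{\xi\gamma}$-part of $q$ so that $A_{\gamma\delta}$ is defined for all
$\delta\le\alpha$. The sets $A_{\gamma\delta}$ with $\ell\le\delta\le\alpha$
contain fewer than $\mu$ elements $a$, which we write as in (\ref{lad}). By the
induction hypothesis we can extend this part again so that, for each of them,
$z_\xi(a)$ is computed and $\supp w\subseteq\dom h_\xi$. Then
$z_\xi(a)-\hat h_\xi(w)\in\Lh_\theta$.

By (P3) the levels of these elements exceed $\ell$. By Observation \ref{tails}
their ladders have pairwise disjoint final segments above $\ell$. Put
$h_\xi(x_{\gamma\beta})=0$ if $\ell\le\beta\le\alpha$ and $\beta$ lies in none
of these segments. For any $k$, each element of $\Lh_\theta$ is congruent modulo
$L_\theta$ to a sum $\sum_{n\ge k}p^ny_n$ with $y_n\in L_\theta$. So we can
choose the values of $h_\xi$ on the segment of $a$ in $L_\theta$ such that
$\hat h_\xi(a)-z_\xi(a)\in L$. The result is a condition with
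$\ell(\xi,\gamma)=\alpha+1$.

To make $q$ flat, alternate two operations $\omega$ times. Raise
$\ell(\xi,\gamma)$ above the current height, and extend the $P_{\xi\gamma}$-part
to a flat condition of greater height. Then apply (\ref{cap}) to the union. \eop

Thus $P$ adds no sequences of length $<\mu$ and preserves cofinalities. In
particular it does not change $\Lh$. A generic filter gives sets
$A_{\gamma\delta}$ for all cells, and endomorphisms $h_\xi$ of $L$ for all
$\xi<\lambda$. Let $\A$ be the union of the $A_{\gamma\delta}$. Two ladders in
the same column have finite intersection. Hence
\begin{equation}\label{top}
\begin{array}{l}
\mbox{a non-trivial linear combination of elements of $\A$ has infinite}\\
\mbox{support in the largest of their columns.}
\end{array}
\end{equation}
So $\A$ is independent modulo $L$, and we put $G=G(\A)$.

\begin{proposition}\label{spl}
In the generic extension $G$ is a $\kappa$-free splitter of cardinality
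$\kappa$.
\end{proposition}

\pf Clearly $|G|=\kappa$. Every function $\A\to\Lh$ is the restriction of some
$z_\xi$, and $\hat h_\xi(a)-z_\xi(a)\in G$ for all $a\in\A$ by (P4). By
Observation \ref{inter}, $G$ is a splitter.

Let $E=\bigoplus_{\alpha<\mu}Re_\alpha$. The projection $\Lh\to\widehat E$
annihilates $\A$, so it maps $G$ onto $E$. Therefore $\Ext(X,E)=0$ for every
$X\subseteq G$. If $|X|\le\mu$, then $X$ has a free presentation whose kernel is
an epimorphic image of $E$. This presentation splits, and $X$ is free. \eop

\section{The Generic Splitter Is Not Free}

In (\ref{cap}) we passed a limit level by leaving it empty. Now we must put a
ladder element at a limit level $\delta$, although many maps $h_\xi$ are already
fixed on its ladder. Each $h_\xi$ then calls for a further ladder element $a'$
as in (P4), and so on. We index these elements by words and create them in the
order of their columns. Each of them gets a block of new basis elements
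$c_\alpha$, on which the maps $h_\xi$ are left undefined until they are needed
for a correction.

\begin{step-lemma}\label{stat}
For every $\gamma_0<\kappa$ it is forced that
$\{\delta<\mu:A_{\gamma_0\delta}\ne\emptyset\}$ is stationary.
\end{step-lemma}

\pf Let $q_0$ force that $\dot C$ is a cub of $\mu$. Take an elementary submodel
$M$ of a large $H(\chi)$ which contains $q_0,\dot C,\gamma_0$ and the data of
Section 6, such that $\delta=M\cap\mu$ belongs to $S$. Let
$\delta_0<\delta_1<\cdots$ be cofinal in $\delta$. We shall extend $q_0$ to a
condition which forces $\delta\in\dot C$ and has
$A_{\gamma_0\delta}\ne\emptyset$.

A {\em word} is a finite sequence of ordinals $<\lambda$. Its column is defined
by
$$\col(\emptyset)=\gamma_0,\qquad\col(\sigma\xi)=\pi_\xi(\col\sigma).$$

\noindent
{\it The ladders.} We construct a chain of conditions $q_n\in M$. Given $q_n$,
let $v_n$ be the set of all $\xi$ with $h_\xi^{q_n}\ne\emptyset$, and let
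$\Sigma_n$ be the set of words over $v_n$. Both have size $<\mu$. We work in
$M$. By Lemma \ref{flat}, $q_n$ has a flat extension $q'$ of height $>\delta_n$
which forces some specified ordinal $>\delta_n$ into $\dot C$, and which has
$\ell(\xi,\col\sigma)\ne0$ for all $\xi\in v_n$ and $\sigma\in\Sigma_n$. Choose
$\alpha<\mu$ and distinct ordinals $\eta_\sigma(n)$ $(\sigma\in\Sigma_n)$
strictly between $\hgt q'$ and $\alpha$, and write $x_\sigma(n)$ for
$x_{\col\sigma,\eta_\sigma(n)}$.

Put $A_{\gamma\beta}=\emptyset$ for $\hgt q'<\beta\le\alpha$ and all columns
$\gamma$ in which $q'$ has a cell. Raise each non-zero $\ell(\xi,\gamma)$ to
$\alpha+1$ by setting
\begin{equation}\label{shift}
h_\xi(x_\sigma(n))=x_{\sigma\xi}(n)\qquad(\xi\in v_n,\ \sigma\in\Sigma_n)
\end{equation}
and taking $0$ for the other new values. The new cells are empty, so this is a
flat condition. We call it $q_{n+1}$.

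Let $q=\bigcup q_n$, $v=\bigcup v_n$, $\Sigma=\bigcup\Sigma_n$ and
$u=\{\col\sigma:\sigma\in\Sigma\}$. The set $u$ is closed under $\pi_\xi$ for
$\xi\in v$. Any condition extending $q$ forces $\delta\in\dot C$. No cell of
level $\ge\delta$ is defined in $q$. Each non-zero $\ell(\xi,\gamma)$ equals
$\delta$ and has $\xi\in v$, and $\ell(\xi,\gamma)=\delta$ for all
$(\xi,\gamma)\in v\times u$. The $\eta_\sigma$ $(\sigma\in\Sigma)$ are pairwise
disjoint ladders of level $\delta$. Put $y_\sigma=\sum p^nx_\sigma(n)$, summed
over all $n$ with $\sigma\in\Sigma_n$. By (\ref{shift}),
\begin{equation}\label{y}
\hat h_\xi(y_\sigma)\in y_{\sigma\xi}+L\qquad(\xi\in v,\ \sigma\in\Sigma).
\end{equation}
We apply (\ref{cap}) in the columns $\gamma\notin u$. After this $q$ fails to be
a condition only because (P3) fails for the pairs in $v\times u$.

\medskip\noindent
{\it The plan of the recursion.} We enlarge $q$ in stages $\theta\in u$, taken
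in increasing order, and keep the name $q$. At stage $\theta$ we define
$A_{\theta\delta}=\{a_\sigma:\sigma\in\Sigma,\ \col\sigma=\theta\}$, where
$$a_\sigma=y_\sigma+d_\sigma+w_\sigma,\qquad
d_\sigma=\sum_{n<\omega}p^nc_\sigma(n).$$
Here $w_\sigma\in\Lh_\theta$ has support disjoint from $\Omega_0$, and the
$c_\sigma(n)$ are distinct basis elements of the form $c_\alpha$. They make up
the {\em block} of $\sigma$. At the same stage we choose a set
$Y_\theta\subseteq\Omega_\theta$ of size $<\mu$ which is closed in $q$ and
contains the supports of these $w_\sigma$. It will be disjoint from all blocks
of columns $\ge\theta$.

Call a pair $(\xi,\gamma)\in v\times u$ {\em pending} until stage
$\pi_\xi(\gamma)$ has been completed. The stages are divided into moves, which
we number consecutively by ordinals $i$. To move $i$ we attach an ordinal
$\alpha_i$ with $\delta<\alpha_i<\mu$. These ordinals increase strictly and
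continuously, and $\hgt q\le\alpha_i$ after move $i$. We maintain the following.
\begin{itemize}
\item[(I1)] $q$ has size $<\mu$ and satisfies (P1)--(P4), except that
$\ell(\xi,\gamma)=\delta$ for the pending pairs. For $\theta\in u$ the cell
$(\theta,\delta)$ is undefined before the last move of stage $\theta$.
\item[(I2)] If $(\xi,\gamma)$ is pending, then $\dom h_\xi$ is disjoint from
the blocks of column $\gamma$, once these are chosen.
\item[(I3)] If $\ell(\zeta,\beta)>\delta+1$, then
$\ell(\zeta,\beta)=\alpha_i+1$ for some $i$ such that a cell of column $\beta$
was defined by the end of move $i$.
\end{itemize}

\noindent
{\it The first moves of stage $\theta$.} There is one move for each pair
$(\xi,\gamma)\in v\times u$ with $\pi_\xi(\gamma)=\theta$. As $\gamma<\theta$,
the sets $A_{\gamma\delta}$ and $Y_\gamma$ are known. Let $W=W_{\xi\gamma}$. No
pair $(\zeta,\beta)$ with $\zeta\in W$ and $\beta<\theta$ is pending, by (D2).
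Nor is any pair $(\xi,\beta)$ with $\beta<\gamma$. By Observation \ref{restr}
the restriction of $q$ to $U(W,\theta)\cup(\{\xi\}\times\Omega_\gamma)$ is
therefore a condition.

By Lemma \ref{flat} this restriction has a flat extension $s$ which computes
$z_\xi(a)$ for all $a\in A_{\gamma\delta}$, has $Y_\gamma\subseteq\dom h_\xi^s$,
and whose height $\alpha_i$ exceeds $\delta$ and all earlier $\alpha_j$. The
restriction of $s$ to $U(W,\theta)\cup(\{\xi\}\times Y_\gamma)$ is a condition,
again by Observation \ref{restr}. It agrees with $q$ on their common domain, and
we add it to $q$.

This preserves (I1). It preserves (I3) because $s$ is flat, and because of the
form of $Y_\gamma$ described below. As to (I2), a pending pair $(\zeta,\beta)$
with $\zeta\in W$ has $\beta\ge\theta$, so its blocks are not yet chosen. A
pending pair $(\xi,\beta)$ has $\beta\ge\gamma$, so its blocks miss $Y_\gamma$.
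No other $h_\zeta$ has been changed.

\medskip\noindent
{\it The last move of stage $\theta$.} If $\theta=\gamma_0$, the only word of
column $\theta$ is the empty one, and we put $w_\emptyset=0$. Otherwise each
$\tau\in\Sigma$ of column $\theta$ has the form $\sigma\xi$. After the first
moves the element $\hat h_\xi(w_\sigma)-z_\xi(a_\sigma)$ is determined, and it
lies in $\Lh_\theta$ by (P2) and (D1). Decompose it as
\begin{equation}\label{t}
\hat h_\xi(w_\sigma)-z_\xi(a_\sigma)=t_\tau+w_\tau,
\end{equation}
where $t_\tau\in\Lh_0$ and the support of $w_\tau$ is disjoint from $\Omega_0$.

Let $X\subseteq\Omega_\theta$ be the union of the supports of these $w_\tau$ and
of the supports of all ladder elements in the cells of $q$ of columns $<\theta$.
Let $B$ be the set of columns met by $X$. Choose $\alpha_i$ above $\delta$,
above all earlier $\alpha_j$, and above every $\varepsilon$ with
$x_{\beta\varepsilon}\in X$. Give the value $\emptyset$ to all undefined cells
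in $B\times(\alpha_i+1)$. Then
$$Y_\theta=X\cup\{x_{\beta\varepsilon}:\beta\in B,\ \varepsilon\le\alpha_i\}$$
is closed in $q$.

Now choose pairwise disjoint blocks for the words of column $\theta$. They must
avoid all earlier blocks, all $Y_\gamma$ with $\gamma\le\theta$, and the domains
of all $h_\zeta$. This excludes fewer than $\mu$ basis elements. We have thus
defined the $a_\tau$, and we add $A_{\theta\delta}$ to $q$.

Let $\tau=\sigma\xi$ have column $\theta$. By (I2), $h_\xi$ is still undefined
on the block of $\sigma$. As $d_\tau-t_\tau\in\Lh_0$, we can define it there,
with values in $L_0$, such that $\hat h_\xi(d_\sigma)=d_\tau-t_\tau$. From
(\ref{y}) and (\ref{t}) we get
$$\hat h_\xi(a_\sigma)-z_\xi(a_\sigma)
=\hat h_\xi(y_\sigma)+d_\tau+w_\tau\in a_\tau+L.$$
This is what (P4) asks at level $\delta$. So we may put
$h_\xi(x_{\gamma\delta})=0$ for all $(\xi,\gamma)\in v\times u$ with
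$\pi_\xi(\gamma)=\theta$. These pairs now have $\ell(\xi,\gamma)=\delta+1$. The
stage is complete, and (I1)--(I3) hold.

\medskip\noindent
{\it Limit moves.} Whenever the number $j$ of moves made so far is a limit
ordinal, we insert the following move. Take the union of the functions $q$ and
put $\alpha_j=\sup_{i<j}\alpha_i$. No cell of level $\alpha_j$ is defined yet.
Put $A_{\beta\alpha_j}=\emptyset$ for every column $\beta$ which has a defined
cell. Suppose that some $\ell(\zeta,\beta)$ has become a limit ordinal
$>\delta$. By (I3) it equals $\alpha_i$ for a limit $i\le j$, and column $\beta$
had a defined cell before move $i$. Hence $A_{\beta\alpha_i}=\emptyset$, and we
put $h_\zeta(x_{\beta\alpha_i})=0$. This restores (I1)--(I3).

\medskip
There are fewer than $\mu$ moves, and $\mu$ is regular, so the recursion can be
completed. At its end no pair is pending. Thus $q$ is a condition. It extends
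all $q_n$, and $a_\emptyset\in A_{\gamma_0\delta}$. \eop

\noindent
{\bf Proof of Theorem \ref{force} for $\mu>\aleph_0$:} We show that the splitter
$G$ of Proposition \ref{spl} is not free. By (\ref{top}), the pure submodule
$G_\gamma=G\cap\Lh_\gamma$ is obtained as in (\ref{GA}) from $L_\gamma$ and the
elements of $\A$ of columns $<\gamma$. So $(G_\gamma)_{\gamma<\kappa}$ is a
filtration of $G$.

Fix $\gamma$. The projection to column $\gamma$ identifies
$B=G_{\gamma+1}/G_\gamma$ with the module obtained as in (\ref{GA}) from
$\bigoplus_\alpha Rx_{\gamma\alpha}$ and the sums
$y=\sum p^nx_{\gamma,\eta(n)}$ which belong to the elements of $\A$ of column
$\gamma$. Let $B_\delta$ be the pure submodule generated by the
$x_{\gamma\alpha}$ with $\alpha<\delta$ and the sums $y$ of level $<\delta$.
This is a filtration of $B$. A sum $y$ of level $\delta$ does not lie in
$B_\delta$, because its ladder has finite intersection with each lower ladder.
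Its class in $B_{\delta+1}/B_\delta$ is divisible by all powers of $p$. So this
quotient is not free whenever $A_{\gamma\delta}\ne\emptyset$. By the Step-Lemma
\ref{stat} and (F3), $B$ is not free. This holds for every $\gamma$, and by (F3)
again $G$ is not free.

Finally, $P$ has size $\lambda$ and the $\kappa$-chain condition, so
$2^\kappa=\lambda$ in the extension. The Main Theorem gives $2^\mu=2^\kappa$.
\eop

\end{document}
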